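\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\la}{\lambda}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
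\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[On the Ext-quivers of symmetric groups and Schur algebras]{Extensions of simple modules for symmetric groups \\ and Hecke algebras which do not lift \\ to the Schur algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the generalised Kleshchev--Martin conjecture, which predicts that in odd characteristic the Ext-quiver of a symmetric group is a full subquiver of that of the Schur algebra. For each prime $p\geq 5$ we give an explicit infinite family of counterexamples, beginning with the symmetric group on $p(p+2)$ letters. The construction works for Hecke algebras of every quantum characteristic $e\geq 4$, over every field of positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

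Much of what we know about the modular representations of the symmetric group $\fS_n$ was first proved for the Schur algebra $\cS_n$, and then carried across by the Schur functor. In characteristic $p>0$ this functor is far from being an equivalence: it kills the simple module $L(\sigma)$ unless the partition $\sigma$ is $p$-restricted. Even so, it retains a great deal of homological information. It preserves homomorphisms between Weyl modules if $p\geq 3$ \cite{CL74}, and first extension groups between modules with Weyl filtrations if $p\geq 5$ \cite{HN04}. Bowman, Norton and Simental use such a functor to construct BGG resolutions of the unitary simple modules of symmetric groups and Hecke algebras over any field \cite{BNS}. Their resolutions involve partitions with fewer than $p$ columns, and in this region the functor kills nothing.

Outside this region, the first question to ask concerns the Ext-quiver. If $\la$ and $\mu$ are $p$-restricted, then the Schur functor takes $L(\la)$ and $L(\mu)$ to simple $\Bbbk\fS_n$-modules $D(\la)$ and $D(\mu)$, and it is injective on their first extension group. A long-standing conjecture predicts that no new extensions appear.

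\begin{conj}
Let $\Bbbk$ be a field of characteristic $p>2$ and let $\la,\mu$ be $p$-restricted partitions of $n$. Then
$$\Ext^1_{\cS_n}(L(\la),L(\mu))\cong \Ext^1_{\Bbbk\fS_n}(D(\la),D(\mu)).$$
\end{conj}

This comparison problem is studied by Doty, Erdmann and Nakano in \cite{DEN04}. The conjecture is named after Kleshchev and Martin in \cite{BDDHMS}, where its analogue for Khovanov arc algebras is proved. We call it the {\em generalised} Kleshchev--Martin conjecture, to distinguish it from the diagonal case $\la=\mu$, which is the self-extension conjecture of \cite{GKM22,Mor25}. Kleshchev and Sheth proved it for partitions with fewer than $p$ columns \cite{KS99}. If it were true, then the Ext-quiver of $\fS_n$ could be read off from the second radical layers of Weyl modules for the general linear group.

We show that the conjecture is false for every prime $p\geq 5$.

\begin{mainA}
Let $\Bbbk$ be a field of characteristic $p\geq 5$, let $t$ be a positive multiple of $p^2$, and set $n=t+2p$. For the $p$-restricted partitions
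$$\la=(p+1,2^{p},1^{t-p-1}) \qquad\text{and}\qquad \mu=(p,2,1^{t+p-2})$$
we have that
$$\Ext^1_{\cS_n}(L(\la),L(\mu))=0 \qquad\text{and}\qquad \Ext^1_{\Bbbk\fS_n}(D(\la),D(\mu))\neq 0.$$
\end{mainA}

In James's labelling, and after tensoring with the sign representation, the two simple modules are $D^{(t,p+1,1^{p-1})}$ and $D^{(t+p,2,1^{p-2})}$. The second is just the $p$th exterior power of the heart of the natural permutation module. Our smallest example is an extension of $D^{(25,6,1^4)}$ by $D^{(30,2,1^3)}$, for $\fS_{35}$ in characteristic $5$. Since $\la$ and $\mu$ have $p+1$ and $p$ columns, the bound $p-1$ in the theorem of Kleshchev and Sheth cannot be raised to $p+1$.

The missing extension comes from a uniserial module of length three, whose middle factor is killed by the Schur functor. This module exists for $q$-Schur algebras too, and we construct it in that generality.

\begin{mainB}
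Let $\Bbbk$ be a field of characteristic $p>0$, and let $H_n$ and $\cS_n$ be the Hecke and $q$-Schur algebras over $\Bbbk$ of quantum characteristic $e\geq 4$. Let $t>2e$ be a multiple of $ep$, and set $n=t+2e$ and
$$\la=(e+1,2^{e},1^{t-e-1}),\qquad \nu=(e+1,1^{t+e-1}),\qquad \mu=(e,2,1^{t+e-2}).$$
The Weyl module $\Delta(\la)$ has a uniserial quotient whose composition factors, from top to bottom, are $L(\la)$, $L(\nu)$, $L(\mu)$. Moreover,
$$\Ext^1_{\cS_n}(L(\la),L(\mu))=0 \qquad\text{and}\qquad \Ext^1_{H_n}(D(\la),D(\mu))\neq 0.$$
\end{mainB}

Theorem A is the case $q=1$ and $e=p$. The range $e\geq 4$ is exactly the one in which Hemmer and Nakano's theorem on Weyl-filtered modules holds \cite{HN04}. Thus the failure is not one of the familiar accidents of small characteristic.

The idea of the construction is as follows. If we delete the first rows of $\la$ and $\nu$, we obtain two partitions with at most two columns, and a decomposition number computed by James links them precisely because $ep$ divides $t$. The first row is just long enough to make $\nu$ non-restricted, and just short enough to keep $\la$ restricted. We obtain a homomorphism $\Delta(\nu)\to\Delta(\la)$ which places the only copy of $L(\mu)$ underneath $L(\nu)$. The remaining task is to show that no restricted simple module lies between $L(\la)$ and $L(\mu)$. We do this by dividing out the image of a second homomorphism, and then restricting one residue at a time, a technique which is also central to \cite{BNS,GKM22}. For $q=1$, both homomorphisms are of Carter--Payne type \cite{CP80}. Our tools are all classical, and we need no computer calculation.

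In Section \ref{sec6} we describe the failure in terms of the symmetric group alone. The rank of the symmetriser on $p$ letters is not additive on our extension, and this forces a $p$-cycle to act on $D(\la)$ with a Jordan block of size $p-1$.

We record what is not proved here. Our argument does not cover $p=3$ (see Remark \ref{three}). Our examples have $\la\neq\mu$, and so they have no bearing on self-extensions. Finally, they make essential use of positive characteristic (see Remark \ref{zero}).

\section{Combinatorics of four partitions}\label{sec1}

We first introduce the partitions used throughout the paper and prove the combinatorial facts we need about them. Fix an integer $e\geq 4$ and a multiple $t$ of $e$ with $t>2e$, and set $n=t+2e$.

We identify a partition $\sigma$ with its Young diagram $\{(r,c)\mid 1\leq c\leq \sigma_r\}$. We write $\sigma'$ for its transpose and $\trianglelefteq$ for the dominance order, so that $\sigma\trianglelefteq\tau$ if and only if $\sigma'\trianglerighteq\tau'$. We say that $\sigma$ is {\sf restricted} if $\sigma_r-\sigma_{r+1}<e$ for all $r\geq 1$. The {\sf residue} of the node $(r,c)$ is $c-r\in\ZZ/e\ZZ$, and the {\sf content} of $\sigma$ is the multiset of the residues of its nodes. Two partitions of the same size have the same content if and only if they have the same $e$-core. We call a partition of $n$ {\sf balanced} if every residue occurs in it exactly $n/e$ times.

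\begin{defn}\label{four}
We let $\la,\nu,\xi,\mu$ denote the following partitions of $n$:
\begin{align*}
\la&=(e+1,2^{e},1^{t-e-1}), & \la'&=(t,e+1,1^{e-1}),\\
\nu&=(e+1,1^{t+e-1}), & \nu'&=(t+e,1^{e}),\\
\xi&=(e,2^{e+1},1^{t-e-2}), & \xi'&=(t,e+2,1^{e-2}),\\
\mu&=(e,2,1^{t+e-2}), & \mu'&=(t+e,2,1^{e-2}).
\end{align*}
\end{defn}

Each of these consists of a first column of length divisible by $e$, followed by a hook of size $e$ or $2e$. Hence all four are balanced. All are dominated by $\la$, and all except $\nu$ are restricted. The removable nodes of the first three are listed below by residue.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \text{residue }-1 & \text{residue }0 & \text{residue }1\\ \hline
\la & \text{none} & (1,e+1) & (e+1,2),\ (t,1)\\
\nu & \text{none} & (1,e+1) & (t+e,1)\\
\xi & (1,e) & (e+2,2) & (t,1)
\end{array}
\end{equation}
Removing the $0$-node from either $\la$ or $\xi$ leaves the same restricted partition, namely
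$$\la^-=(e,2^e,1^{t-e-1}).$$

\begin{eg}
For $e=5$ and $t=25$ we have $n=35$ and
$$\la=(6,2^5,1^{19}),\qquad \nu=(6,1^{29}),\qquad \xi=(5,2^6,1^{18}),\qquad \mu=(5,2,1^{28}).$$
\end{eg}

\begin{lem}\label{twocols}
Let $\sigma$ be a balanced partition with $\sigma'_1=t$. If $\sigma'_2=e+1$ then $\sigma=\la$, and if $\sigma'_2=e+2$ then $\sigma=\xi$.
\end{lem}

\begin{proof}
Deleting the first two columns of $\sigma$ leaves a partition of size less than $e$, whose content is determined by $\sigma'_1$ and $\sigma'_2$. A partition of size less than $e$ is its own $e$-core, and so it is determined by its content.
\end{proof}

\begin{defn}
A removable node of a partition is {\sf exposed} if no addable node of the same residue lies in a lower row.
\end{defn}

\begin{prop}\label{classify}
Let $\sigma\trianglelefteq\la$ be balanced and restricted, and suppose that every exposed node of $\sigma$ has residue $1$. Then $\sigma$ is one of $\la$, $\xi$, $\mu$ or $(1^n)$.
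\end{prop}

\begin{proof}
Let $h=\sigma'_1$. We have $h\geq t$ by dominance. As $2t>n$, the last row of $\sigma$ has length $1$. The only addable node below $(h,1)$ is $(h+1,1)$, which has a different residue. Thus $(h,1)$ is exposed, and so $1-h\equiv 1$ modulo $e$. Therefore $h\in\{t,t+e,t+2e\}$. If $h=t+2e$ then $\sigma=(1^n)$, so we may assume that $h\in\{t,t+e\}$.

Let $r=\sigma'_2$. Then $1\leq r<h$ and $\sigma_{r+1}=1$, so that $A=(r,\sigma_r)$ is removable. Since $\sigma$ is restricted, $2\leq\sigma_r\leq e$. The addable nodes below $A$ are $(r+1,2)$ and $(h+1,1)$, of residues $1-r$ and $0$. The residue of $A$ is $\sigma_r-r$, which is not $1-r$. Hence $A$ either has residue $0$ or is exposed. In both cases,
\begin{equation}\label{resA}
\sigma_r-r\equiv 0 \text{ or } 1 \pmod e.
\end{equation}

Suppose that $h=t$. There are $2e$ nodes outside the first column, and $r\geq e+1$ by dominance. Thus $r\leq 2e$ and $\sigma_r=2$. Now \eqref{resA} gives $r\in\{e+1,e+2\}$, and so $\sigma\in\{\la,\xi\}$ by Lemma \ref{twocols}.

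Suppose that $h=t+e$. The $e$ nodes outside the first column have distinct residues, because $\sigma$ is balanced, and so they form a hook. We have $r\neq 1$, because $\nu$ is not restricted. Thus $2\leq r\leq e$ and $\sigma_r=2$. Now \eqref{resA} gives $r=2$, and so $\sigma=\mu$.
\end{proof}

The {\sf residue sequence} of a standard tableau lists the residues of the nodes containing $1,2,3,\dots$ in turn.

\begin{lem}\label{tableaux}
No standard tableau of shape $\mu$ or $\nu$ has residue sequence $(0,-1,\dots,1-n)$.
\end{lem}

\begin{proof}
Suppose that there is such a tableau. Its entry in the node $(r,c)$ is congruent to $r-c+1$ modulo $e$. The first column contains $1$, and it omits exactly $e$ of the numbers $1,\dots,n$. Successive entries of this column differ by $1$ modulo $e$, and its last entry is congruent to $n$. So each maximal run of omitted numbers has length divisible by $e$. The omitted numbers therefore form a single interval of length $e$.

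As $e\geq 4$, the first row has entries $a<b<c$ in columns $2$, $3$ and $4$, and these lie in the interval. However, $b-a\equiv c-b\equiv -1$ modulo $e$. This gives $c-a\geq 2(e-1)>e-1$, a contradiction.
\end{proof}

\section{Hecke algebras and Schur algebras}\label{sec2}

In this section we state the known results that we use. Our general references are \cite{Mat99,Don98}, and our labelling of modules follows \cite{Mat99}.

Let $\Bbbk$ be a field of characteristic $p>0$. Let $q\in\Bbbk^\times$ be such that $e$ is the least positive integer with $1+q+\dots+q^{e-1}=0$. We write $H_m$ for the Hecke algebra of $\fS_m$ with parameter $q$, and $\cS_m=S_q(m,m)$ for the $q$-Schur algebra. If $q=1$, then $e=p$ and $H_m=\Bbbk\fS_m$. All modules are finite-dimensional.

\subsection{Weyl modules and the Schur functor}
The algebra $\cS_m$ is quasi-hereditary, and it has a duality fixing the simple modules. For each partition $\sigma$ of $m$ there is a Weyl module $\Delta(\sigma)$, with simple head $L(\sigma)$. The following properties are standard.
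\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} We have $[\Delta(\sigma):L(\sigma)]=1$. If $[\Delta(\sigma):L(\tau)]\neq 0$, then $\tau\trianglelefteq\sigma$, and $\tau$ has the same content as $\sigma$.
\item\label{S2} If $\tau\trianglelefteq\sigma$, then
$$\Ext^1_{\cS_m}(L(\tau),L(\sigma))\cong\Ext^1_{\cS_m}(L(\sigma),L(\tau))\cong\Hom_{\cS_m}(\rad\Delta(\sigma),L(\tau)).$$
\item\label{S3} If $\sigma$ is maximal among the labels of the composition factors of a module $M$, then there is a non-zero homomorphism $\Delta(\sigma)\to M$.
\end{enumerate}
The Schur functor $\sF$ is the exact functor from $\cS_m$-modules to $H_m$-modules which takes the $(1^m)$-weight space. We write $S(\sigma)=\sF\Delta(\sigma)$ for the Specht module and set $D(\sigma)=\sF L(\sigma)$.
\begin{enumerate}[resume,label=(S\arabic*),leftmargin=*]
\item\label{S4} We have $D(\sigma)\neq 0$ if and only if $\sigma$ is restricted. In this case $D(\sigma)$ is simple and it is the head of $S(\sigma)$. The non-zero $D(\sigma)$ are pairwise non-isomorphic, and every simple $H_m$-module is among them.
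\item\label{S5} If $M$ is a non-zero submodule of a Weyl module, then $\sF M\neq 0$.
\end{enumerate}
The last property holds because Weyl modules embed in $q$-tensor space \cite{DJ91}, all of whose simple submodules have restricted labels.

\subsection{Branching rules}
Projecting onto blocks decomposes restriction from $H_m$ to $H_{m-1}$ as a sum of exact functors, $\res=\bigoplus_{i\in\ZZ/e\ZZ}E_i$. Here $E_i$ removes one copy of $i$ from the content of a block. The induction functor $\ind$ is both left and right adjoint to $\res$.

\begin{thm}\label{branching}
Let $\sigma$ be a partition and let $i\in\ZZ/e\ZZ$.
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item The module $E_iS(\sigma)$ has a filtration with one factor $S(\sigma-A)$ for each removable $i$-node $A$ of $\sigma$.
\item If $A=(1,\sigma_1)$ is removable, then $S(\sigma)$ embeds in $\ind S(\sigma-A)$.
\item If $\sigma$ is restricted and has an exposed $i$-node, then $E_iD(\sigma)\neq 0$.
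\end{enumerate}
\end{thm}

Parts $(i)$ and $(ii)$ belong to the branching rule for Specht modules. Part $(ii)$ is the image under $\sF$ of the fact that, in the tensor product of $\Delta(\sigma-A)$ with the natural module, the Weyl factor of highest weight is a submodule. Part $(iii)$ is a special case of the modular branching rule of Kleshchev and Brundan \cite{Kle95,Bru98}, because an exposed node is normal. (Those papers use the transposed labelling.)

\begin{lem}\label{survive}
Suppose that the node $A=(1,\sigma_1)$ of $\sigma$ is removable and has residue $i$. Then $E_iM\neq 0$ for every non-zero submodule $M$ of $S(\sigma)$.
\end{lem}

\begin{proof}
By Theorem \ref{branching}$(ii)$ and adjunction, there is a non-zero homomorphism $\res M\to S(\sigma-A)$. The component of $\res M$ in the block of $S(\sigma-A)$ is $E_iM$.
\end{proof}

\subsection{Decomposition numbers}
We write $\overline{\sigma}=(\sigma_2,\sigma_3,\dots)$.

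\begin{thm}[{\cite{Jam81}, \cite[\S4.2]{Don98}}]\label{removal}
If $\sigma$ and $\tau$ have first rows of the same length, then $[\Delta(\sigma):L(\tau)]$ is unchanged when we delete both first rows. The same holds for first columns.
\end{thm}

We also need a well-known inequality for the case where the first rows differ.

\begin{lem}\label{inequality}
For partitions $\sigma,\tau$ of $m$ we have that
$$[\Delta(\sigma):L(\tau)]\leq\sum_{\rho}[\Delta(\rho):L(\overline{\tau})],$$
where $\rho$ runs over the partitions obtained from $\sigma$ by removing a horizontal strip of $\tau_1$ nodes.
\end{lem}

\begin{proof}
Given an $\cS_m$-module $M$, let $M^\circ$ be the sum of its weight spaces for those weights whose first entry is $\tau_1$. This is a module for the Levi subalgebra $S_q(m-1,m-\tau_1)$, and $M\mapsto M^\circ$ is exact. By the branching rule for Schur functions, $\Delta(\sigma)^\circ$ has the same character, and hence the same composition factors, as $\bigoplus_\rho\Delta(\rho)$. The module $L(\tau)^\circ$ has highest weight $\overline\tau$, and so it has $L(\overline\tau)$ as a composition factor. The inequality follows.
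\end{proof}

We write a non-negative integer $a$ in the form
$$a=a_0+e(a_1+a_2p+a_3p^2+\cdots),\qquad 0\leq a_0<e,\quad 0\leq a_1,a_2,\ldots<p,$$
and call the $a_s$ its {\sf digits}. For $b>0$, we say that $a$ {\sf contains} $b$ if $b_s\in\{0,a_s\}$ for all $s$, and the last non-zero digit of $a$ comes later than that of $b$.

\begin{thm}[{\cite[Theorem 24.15]{Jam78}, \cite[Theorem 20.6]{Jam84}}]\label{james}
For $0\leq j<k\leq m/2$ we have that
$$[\Delta(2^k,1^{m-2k}):L(2^j,1^{m-2j})]=
\begin{cases}1&\text{if $m-2j+1$ contains $k-j$,}\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

Finally, we need part of Peel's theorem on hooks, which holds whenever $e\geq 3$.

\begin{thm}[{\cite{Pee71,CMT04}}]\label{peel}
If $e$ does not divide $m$, then $S(a,1^{m-a})$ is simple for $1\leq a\leq m$. If $e$ divides $m$ and $2\leq a\leq e$, then $[\Delta(a,1^{m-a}):L(a-1,1^{m-a+1})]=1$.
\end{thm}

\section{Some decomposition numbers}\label{sec3}

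For the rest of the paper we assume that $ep$ divides $t$. In other words, the digits $t_0$ and $t_1$ are zero. In this section we compute the few decomposition numbers that our construction requires.

\begin{prop}\label{firstrow}
The composition factors $L(\sigma)$ of $\Delta(\la)$ with $\sigma_1=e+1$ are $L(\la)$ and $L(\nu)$, each with multiplicity one. Moreover, $L(\nu)$ is the only composition factor of $\Delta(\la)$ whose label is not restricted.
\end{prop}

\begin{proof}
By Theorem \ref{removal}, the first claim concerns the composition factors of $\Delta(2^e,1^{t-e-1})$. We apply Theorem \ref{james} with $m=t+e-1$ and $k=e$. If $0<j<e$, then the lowest digit of $k-j$ is $e-j$. This is non-zero, and it is not congruent to $m-2j+1\equiv -2j$ modulo $e$. So the multiplicity is zero. If $j=0$, then $m+1=t+e$ has digits $0,1$ followed by a later non-zero digit, and so it contains $e$. Hence $L(1^{t+e-1})$ occurs exactly once, and the first claim follows.

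Any other label $\sigma$ satisfies $\sigma_1\leq e$ and $\sigma'_1\geq t>n/2$, by \ref{S1}. Its last row therefore has length $1$, and so $\sigma$ is restricted.
\end{proof}

\begin{prop}\label{numbers}
We have that
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $[\Delta(\la):L(\xi)]=1$ and $[\Delta(\nu):L(\mu)]=1$;
\item $[\Delta(\xi):L(\mu)]=0$;
\item $[\Delta(\la):L(\mu)]\leq 1$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Deleting first columns turns these numbers into $[\Delta(e,1^e):L(e-1,1^{e+1})]$ and $[\Delta(e):L(e-1,1)]$. Both are equal to $1$ by Theorem \ref{peel}.

$(ii)$ We have $\overline\xi=(2^{e+1},1^{t-e-2})$ and $\overline\mu=(2,1^{t+e-2})$. We apply Theorem \ref{james} with $m=t+e$, $k=e+1$ and $j=1$. The digits of $m-2j+1=t+e-1$ begin $e-1,0$, whereas those of $k-j=e$ begin $0,1$. Thus
\begin{equation}\label{vanish}
[\Delta(2^{e+1},1^{t-e-2}):L(\overline\mu)]=0,
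\end{equation}
and $(ii)$ follows from Theorem \ref{removal}.

$(iii)$ The largest horizontal strip that can be removed from $\la$ has $e+1$ nodes. It consists of $(1,3),\dots,(1,e+1)$ together with $(e+1,2)$ and $(t,1)$. So there are exactly three ways to remove a horizontal strip of $e$ nodes, and these leave the partitions
$$(2^e,1^{t-e}),\qquad (2^{e+1},1^{t-e-2}),\qquad (3,2^{e-1},1^{t-e-1}).$$
We consider their contributions to the sum in Lemma \ref{inequality}. The first contributes at most $1$, by Theorem \ref{james}. The second contributes $0$, by \eqref{vanish}.

The first partition has the same content as $\overline\mu$, since the nodes $(2,2),\dots,(e,2)$ have the same residues as $(t+1,1),\dots,(t+e-1,1)$. The third is obtained from the first by replacing the $1$-node $(t,1)$ with the $2$-node $(1,3)$. It therefore has a different content, and it contributes $0$ by \ref{S1}.
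\end{proof}

\begin{prop}\label{sign}
There are no non-split extensions, in either direction, between $L(1^n)$ and $L(\mu)$, or between $L(1^n)$ and $L(\nu)$.
\end{prop}

\begin{proof}
Let $\sigma\in\{\mu,\nu\}$. By \ref{S2}, it is enough to show that $L(1^n)$ is not a composition factor of $\Delta(\sigma)$. If it were, then $D(1^n)=S(1^n)$ would be a composition factor of $S(\sigma)$, and so
$$E_0E_{-1}\cdots E_{1-n}S(\sigma)\neq 0.$$
By Theorem \ref{branching}$(i)$, there would then be a standard tableau of shape $\sigma$ with residue sequence $(0,-1,\dots,1-n)$. This contradicts Lemma \ref{tableaux}.
\end{proof}

\section{Two homomorphisms between Weyl modules}\label{sec4}

We now construct two homomorphisms into $\Delta(\la)$. The first shows that $L(\mu)$ lies underneath $L(\nu)$. The second clears away the restricted composition factors that we do not want. Both proofs rest on one observation.

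\begin{lem}\label{nonzero}
If $\psi:\Delta(\sigma)\to\Delta(\la)$ is a non-zero homomorphism, then $E_0\sF\psi\neq 0$.
\end{lem}

\begin{proof}
By \ref{S5}, the image of $\sF\psi$ is a non-zero submodule of $S(\la)$. The node $(1,e+1)$ of $\la$ is removable and has residue $0$, and so $E_0$ does not kill this submodule, by Lemma \ref{survive}.
\end{proof}

\begin{prop}\label{phi}
There is a homomorphism $\varphi:\Delta(\nu)\to\rad\Delta(\la)$ whose image has $L(\mu)$ as a composition factor. In particular, $[\Delta(\la):L(\mu)]=1$.
\end{prop}

\begin{proof}
Any partition which dominates $\nu$ has first row of length at least $e+1$. So $\nu$ is maximal among the labels of the composition factors of $\rad\Delta(\la)$, by Proposition \ref{firstrow}. Thus \ref{S3} provides a non-zero homomorphism $\varphi$.

By \eqref{table} and Theorem \ref{branching}$(i)$, we have $E_0S(\nu)\cong S(e,1^{t+e-1})$. This Specht module is labelled by a hook of size $n-1$, and so it is simple by Theorem \ref{peel}. The map $E_0\sF\varphi$ is non-zero by Lemma \ref{nonzero}, and hence it is injective. Therefore $E_0$ kills $\ker\sF\varphi$. Applying Lemma \ref{survive} to $\nu$, we deduce that $\sF\varphi$ is injective.

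Now $D(\mu)$ is a composition factor of $S(\nu)\cong\sF(\im\varphi)$, by Proposition \ref{numbers}$(i)$. Hence $L(\mu)$ is a composition factor of $\im\varphi$. The last claim follows from Proposition \ref{numbers}$(iii)$.
\end{proof}

\begin{prop}\label{theta}
There is a homomorphism $\theta:\Delta(\xi)\to\rad\Delta(\la)$ with the following property. The module $Z=\Delta(\la)/\im\theta$ has each of $L(\la)$, $L(\nu)$ and $L(\mu)$ as a composition factor exactly once, and all its other composition factors are isomorphic to $L(1^n)$.
\end{prop}

\begin{proof}
Suppose that $\sigma$ is balanced and that $\la\trianglerighteq\sigma\trianglerighteq\xi$. Comparing transposes, we see that $\sigma'_1=t$ and $\sigma'_2\in\{e+1,e+2\}$. So $\sigma\in\{\la,\xi\}$ by Lemma \ref{twocols}. Together with Proposition \ref{numbers}$(i)$ and \ref{S1}, this shows that $\xi$ is maximal among the labels of the composition factors of $\rad\Delta(\la)$. Thus \ref{S3} provides a non-zero homomorphism $\theta$.

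The image of $\theta$ contains the only copy of $L(\xi)$ in $\Delta(\la)$, and so $[Z:L(\xi)]=0$. None of $L(\la)$, $L(\nu)$, $L(\mu)$ is a composition factor of $\Delta(\xi)$. For the first two this is because $\la_1=\nu_1>\xi_1$, and for the third it is Proposition \ref{numbers}$(ii)$. So each of them occurs exactly once in $Z$, by Propositions \ref{firstrow} and \ref{phi}.

We claim that
\begin{equation}\label{killed}
E_i\sF Z=0\qquad\text{for all } i\neq 1.
\end{equation}
For $i\notin\{0,1\}$ this is clear, as $\la$ has no removable $i$-node. For $i=0$, it follows from \eqref{table} that $E_0S(\xi)$ and $E_0S(\la)$ are both isomorphic to $S(\la^-)$. So we may regard $E_0\sF\theta$ as an endomorphism of $S(\la^-)$, and it is non-zero by Lemma \ref{nonzero}. Since $\la^-$ is restricted, $S(\la^-)$ has simple head $D(\la^-)$, and this simple module does not occur in its radical. Hence every non-zero endomorphism of $S(\la^-)$ is surjective. Therefore $E_0\sF Z=\coker(E_0\sF\theta)=0$, and the claim holds.

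Finally, let $L(\sigma)$ be a composition factor of $Z$ with $\sigma\neq\nu$. Then $\sigma\trianglelefteq\la$ is balanced, and it is restricted by Proposition \ref{firstrow}. By \eqref{killed} we have $E_iD(\sigma)=0$ for $i\neq 1$. So every exposed node of $\sigma$ has residue $1$, by Theorem \ref{branching}$(iii)$. Proposition \ref{classify} now shows that $\sigma$ is one of $\la$, $\xi$, $\mu$ or $(1^n)$, and we have already excluded $\xi$.
\end{proof}

\section{An extension which does not lift to the Schur algebra}\label{sec5}

We can now prove Theorem B, and with it Theorem A.

\begin{thm}\label{main}
Let $e\geq 4$ and let $t>2e$ be a multiple of $ep$.
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item The Weyl module $\Delta(\la)$ has a uniserial quotient $Y$ with composition factors $L(\la)$, $L(\nu)$, $L(\mu)$, from top to bottom.
\item The $H_n$-module $X=\sF Y$ is a non-split extension
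$$0\longrightarrow D(\mu)\longrightarrow X\longrightarrow D(\la)\longrightarrow 0.$$
\item We have that $\Ext^1_{\cS_n}(L(\la),L(\mu))=0$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ Let $Z$ be as in Proposition \ref{theta}. By Proposition \ref{sign}, we have $\rad Z=R\oplus R'$, where $R$ has the two composition factors $L(\nu)$ and $L(\mu)$, and every composition factor of $R'$ is isomorphic to $L(1^n)$. We set $Y=Z/R'$. This module has length three and simple head $L(\la)$.

Neither $L(\nu)$ nor $L(\mu)$ occurs in the kernel of $\Delta(\la)\to Y$. By Proposition \ref{phi}, both of them therefore occur in the image of the composite
$$\Delta(\nu)\xrightarrow{\ \varphi\ }\rad\Delta(\la)\longrightarrow\rad Y.$$
So this composite is surjective, and $\rad Y$ has simple head $L(\nu)$. Thus $Y$ is uniserial, with its factors in the stated order.

$(ii)$ The partitions $\la$ and $\mu$ are restricted and $\nu$ is not. Hence $X$ fits into the stated exact sequence. It is a quotient of $S(\la)$, which has a simple head by \ref{S4}, and so the sequence does not split.

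$(iii)$ By \ref{S2}, we must show that there is no non-zero homomorphism $\psi:\rad\Delta(\la)\to L(\mu)$. Since $[\Delta(\la):L(\mu)]=1$, the kernel of such a map would have no composition factor $L(\mu)$. By Proposition \ref{phi}, this kernel could not contain $\im\varphi$. Thus $\psi\varphi$ would be a non-zero homomorphism $\Delta(\nu)\to L(\mu)$. This is impossible, as $\Delta(\nu)$ has simple head $L(\nu)$.
\end{proof}

\begin{rmk}\label{zero}
In characteristic zero, the two-column Weyl module $\Delta(2^e,1^{t-e-1})$ is simple. So $L(\nu)$ is not a composition factor of $\Delta(\la)$, and the homomorphism $\varphi$ does not exist. The factor which separates $L(\la)$ from $L(\mu)$ appears only after reduction modulo $p$.
\end{rmk}

\begin{rmk}\label{three}
The essential use of the hypothesis $e\geq 4$ is in Lemma \ref{tableaux}, which is false for $e=3$. In that case our argument does not prevent $L(1^n)$ from lying between $L(\la)$ and $L(\mu)$. We do not know whether the generalised Kleshchev--Martin conjecture holds for $p=3$.
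\end{rmk}

\begin{rmk}
The extension $X$ is a quotient of the Specht module $S(\la)$. So our examples do not rule out the weaker formula
$$\Ext^1_{H_n}(D(\sigma),D(\tau))\cong\Hom_{H_n}(\rad S(\sigma),D(\tau))$$
for restricted partitions such that $\tau$ does not strictly dominate $\sigma$. This is the form in which Kleshchev and Sheth state their theorem \cite{KS99}. What Theorem \ref{main} shows is that the right-hand side cannot be computed in the Schur algebra.
\end{rmk}

\section{Symmetrisers and Jordan blocks for symmetric groups}\label{sec6}

For the rest of the paper we take $q=1$, so that $e=p\geq 5$ and $H_n=\Bbbk\fS_n$. We show how the hidden composition factor $L(\nu)$ can be detected in the module $X$ itself. We set
$$x=\sum_{w\in\fS_p}w\in\Bbbk\fS_n,\qquad \alpha=(p,1^{n-p}),\qquad \omega=(1^n),$$
and write $M_\beta$ for the $\beta$-weight space of an $\cS_n$-module $M$. For simple modules, the following lemma goes back to James \cite{Jam80}.

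\begin{lem}\label{rank}
Let $M$ be an $\cS_n$-module, all of whose simple submodules and simple quotients have restricted labels. Then $\dim M_\alpha=\dim x(\sF M)$.
\end{lem}

\begin{proof}
We realise $\cS_n$ as the endomorphism algebra of the sum of the Young permutation modules, and write $1_\beta$ for its weight idempotents. Let $\pi:\Bbbk\fS_n\to x\Bbbk\fS_n$ be left multiplication by $x$, and let $\iota:x\Bbbk\fS_n\to\Bbbk\fS_n$ be the inclusion. The regular module is projective and injective, and so
$$1_\alpha\cS_n1_\omega=\pi\,\Bbbk\fS_n,\qquad 1_\omega\cS_n1_\alpha=\Bbbk\fS_n\,\iota,\qquad \iota\pi=x.$$
The hypothesis on quotients says that $M$ is generated by $M_\omega$. Hence $M_\alpha=\pi M_\omega$. If $v\in M_\alpha$ and $\iota v=0$, then $\sF(\cS_nv)=0$, and so $v=0$ by the hypothesis on submodules. Thus $\iota$ maps $M_\alpha$ isomorphically onto $xM_\omega$.
\end{proof}

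\begin{prop}\label{jump}
We have that $\dim xX=\dim xD(\la)+\dim xD(\mu)+1$.
\end{prop}

\begin{proof}
Lemma \ref{rank} applies to $Y$, $L(\la)$ and $L(\mu)$, and so it is enough to show that $\dim L(\nu)_\alpha=1$. We have $\nu=(1^{n-p})+(p)$. By Steinberg's tensor product theorem, $L(\nu)\cong\Lambda^{n-p}V\otimes V^{(1)}$, where $V$ is the natural module and $V^{(1)}$ is its Frobenius twist. The $\alpha$-weight space of this module is $1$-dimensional.
\end{proof}

\begin{thm}
A $p$-cycle acts on the simple module $D(\la)$ with a Jordan block of size $p-1$.
\end{thm}

\begin{proof}
Let $g\in\fS_p$ be a $p$-cycle, and set $z=g-1$ and $N=z^{p-1}=1+g+\dots+g^{p-1}$.

We first consider $D(\mu)$. Let $U$ be the $(n-2)$-dimensional heart of the natural permutation module. By Peel's theorem \cite[Theorem 24.1]{Jam78}, the module $S(\nu)\otimes\sgn$ has the two composition factors $\Lambda^{p}U$ and $\Lambda^{p-1}U$, and the latter is $D(p,1^{n-p})\otimes\sgn$. By Proposition \ref{numbers}$(i)$, it follows that $D(\mu)\cong\Lambda^pU\otimes\sgn$. As $p$ does not divide $n-1$, the restriction of $U$ to $\fS_{n-1}$ is a direct summand of the natural permutation module. So the restriction of $D(\mu)$ to $\langle g\rangle$ is a summand of a monomial module, and its Jordan blocks all have size $1$ or $p$. Therefore
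\begin{equation}\label{blocks}
zD(\mu)\cap\ker z=ND(\mu).
\end{equation}

By Proposition \ref{jump}, there is some $v\in X$ such that $xv\in D(\mu)$ and $xv\notin xD(\mu)$. Write $x=Nc=c'N$, where $c$ and $c'$ are sums of $(p-1)!$ coset representatives, and set $u=cv$. Then $Nu=xv$ lies in $D(\mu)$. If we had $xv=Nw$ for some $w\in D(\mu)$, then multiplying by $c'$ would give $(p-1)!\,xv=xw$, contrary to our choice of $v$. Thus
\begin{equation}\label{notin}
Nu\in D(\mu)\setminus ND(\mu).
\end{equation}

Suppose that $D(\la)$ has no Jordan block of size $p-1$. On this module we then have $\ker z^{p-1}=\ker z^{p-2}+\im z$. So we can write $u=u_1+zu_2$, where $u_1,u_2\in X$ and $z^{p-2}u_1\in D(\mu)$. Since $z^p=0$, we obtain
$$Nu=z(z^{p-2}u_1)\in zD(\mu)\cap\ker z.$$
This contradicts \eqref{blocks} and \eqref{notin}, and the result follows.
\end{proof}

\end{document}
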